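# On the chain-level intersection pairing for topological manifolds and homology manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a topological manifold or, more generally, an ENR homology manifold. We define a complex of geometric chains from the topology of $M$ alone, and prove that intersection in general position makes it a partially defined commutative DGA. The same holds for the intersection chains of a topological pseudomanifold, with arbitrary perversities. For PL chains we find the exact range of McClure's theorem: it holds for a compact polyhedron if and only if the polyhedron is an orientable homology manifold, and the orientation then determines the product. We also determine, for each $k$, the polyhedra on which the $k$-fold general-position subcomplex has the correct homology locally.

## 1 Introduction

Let $M$ be a manifold. Chains in $M$ can be intersected only when they are in general position, so the iterated intersection pairings are defined on subcomplexes of the tensor powers of the chain complex. A subcomplex is called *full* when its inclusion is a quasi-isomorphism. For compact oriented PL manifolds, McClure [Mc, Theorem 12.1] proved that these subcomplexes are full and that the pairings form a partial commutative DGA in the sense of Leinster. Friedman [F1, F2] carried the theory over to PL pseudomanifolds. In all of this work both the chains and the proofs depend on a PL structure.

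Our main goal is to dispense with the PL structure. Coefficients are in a principal ideal domain $R$. A *homology $m$-manifold* is an $m$-dimensional ENR whose local homology at each point is that of $\mathbb R^m$.

**Theorem 1.1.** *Let $M$ be a homology manifold, for example a topological manifold without boundary. Intersection makes the complex of chains $C(M)$ of Section 3 a Leinster partial commutative DGA, with cohomology ring $H^*(M)$. The structure is strictly natural for homeomorphisms and open embeddings.*

Here $M$ need not be triangulable, compact or orientable. An $i$-dimensional chain is a relative homology class of a pair of closed sets of dimensions at most $i$ and $i-1$, and these sets may be wild. The main theorem, Theorem 8.1, contains Theorem 1.1 and also covers topological stratified pseudomanifolds. Wilson's rectification [W] then gives a quasi-isomorphic $E_\infty$ algebra on which the homeomorphisms of $M$ act strictly.

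Our second goal is to decide how far McClure's theorem extends if one keeps his chains and his domains. His subcomplexes $G_k^{\mathrm{PL}}$ make sense for any compact polyhedron. Call a product on them *local* if it is supported in the set-theoretic intersection of its inputs (see Section 13).

**Theorem 1.2.** *Let $X$ be a compact polyhedron of dimension $m$. The complexes $G_k^{\mathrm{PL}}$ carry a local Leinster partial commutative DGA structure if and only if $X$ is an orientable homology $m$-manifold. In that case there is exactly one such structure for each orientation. It is a quasi-isomorphic subalgebra of the algebra of Theorem 1.1, and for PL manifolds it is McClure's.*

Fullness by itself requires less. Say that $G_k^{\mathrm{PL}}$ is *locally full* if, for every open $O\subset X^k$, its elements supported in $O$ are full among all tensors supported in $O$.

**Theorem 1.3.** *Let $X$ be a compact polyhedron of dimension $m$, let $k\ge1$, and put*
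$$X_j=\{x: H_{m-j}(X,X-x)\neq0\}.$$
*Then $G_k^{\mathrm{PL}}$ is locally full if and only if $\dim X_j\le m-kj$ for all $j\geq1$.*

So all the domains are locally full exactly when the local homology is concentrated in degree $m$, that is, when $X$ is locally Cohen–Macaulay. For the suspension of a 2-torus, $G_k^{\mathrm{PL}}$ is locally full exactly when $k\le3$.

Section 2 discusses earlier work. Sections 3–7 construct the algebra, and Section 8 states the main theorem. Section 9 reduces it to a moving lemma, which is proved in Sections 10–12. Sections 13–15 treat PL chains.

## 2 Earlier work on the pairing and on general position

This section records the sources of the ideas used below.

The chain-level pairing is due to Lefschetz [Lef]. Goresky and MacPherson [GM1] described PL chains as relative homology classes and defined their intersection by duality. McClure factored the pairing as an exterior product followed by an umkehr map. We keep that design, and also his method of treating one tensor factor at a time. Our complex $C(M)$ is a Cousin complex in Grothendieck's sense [Ha, Chapter IV]; Kashiwara and Schapira define subanalytic chains in a similar way [KS, Section 9.2]. A smooth theory is developed in [FMS]. Friedman and McClure [FM] compare the geometric, singular and sheaf-theoretic products on pseudomanifolds, but their geometric product is available only in the PL case.

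McClure and Friedman achieve general position by PL homotopies. Homotopies do not suffice even in polyhedral homology manifolds. This is pointed out by Rourke and Sanderson [RS, Section 4], who prove a homological general-position theorem for such spaces. Homological substitutes for general position also occur in work of Daverman and Walsh [DW]. The relation between local homology, supports of cohomology classes and freedom to move cycles goes back to Zeeman [Z] and McCrory [M2]. Lemma 11.1 and Theorem 1.3 belong to that circle of ideas. The necessity argument for Theorem 1.2 is a sheaf-theoretic form of McCrory's characterization of homology manifolds by a Thom class of the diagonal [M1].

To prove fullness one must move a tensor while fixing its boundary. In the PL case this can be done simplex by simplex. Our chains have no such basis, and Lemma 9.2 is what replaces it.

## 3 Chains in a homology manifold

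All spaces are locally compact, separable, metrizable and finite-dimensional. We use covering dimension, with $\dim\emptyset=-\infty$. The sum, addition, product and separation theorems for dimension can be found in [HW, Chapters II and III]. Locally closed sets are $\sigma$-compact, so the countable sum theorem applies to them. In particular, a bound on their dimension can be checked locally.

We grade chains by codimension, so the boundary $d$ raises degree. This accounts for the shift $\Sigma^{-m}$ in [Mc]. For $A$ closed and $U$ open, $H^*_A(U)$ means $H^*(U,U-A)$, and similarly with coefficients in a complex of sheaves. Singular and sheaf cohomology agree on open pairs in an ENR.

Let $M$ be a homology $m$-manifold and $U\subset M$ an open set. A set $A$ has *codimension $\ge q$* if $\dim A\le m-q$.

**Lemma 3.1.** *Let $A$ be closed in $U$ and of codimension $\ge q$.*

(a) *$H^i_A(U)=0$ for $i<q$, and $H^q_A(U)$ is torsion free.*

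(b) *$U'\mapsto H^q_A(U')$ is a sheaf on $U$.*

(c) *If the cohomology sheaves of a complex $F$ are locally constant and vanish below degree $a$, then $H^i_A(U;F)=0$ for $i<a+q$.*

*Proof.* Alexander duality [Br, V.9] gives $H_i(U,U-A)\cong H_c^{m-i}(A;\mathcal O)$, where $\mathcal O$ is the orientation sheaf. This vanishes for $i<q$. By universal coefficients, $H^i_A(U;N)=0$ for $i<q$ and every module $N$, and $H^q_A(U)=\operatorname{Hom}(H_q(U,U-A),R)$. This proves (a). The same vanishing holds on each open subset of $U$, so (b) and (c) follow from the local-to-global and hypercohomology spectral sequences. ∎

A *$q$-pair* in $U$ is a pair $A\supset B$ of closed subsets of codimensions $\ge q$ and $\ge q+1$. The $q$-pairs are directed by inclusion.

**Definition 3.2.** Let
$$C^q(U)=\operatorname*{colim}_{(A,B)}H^q_A(U-B),$$
the colimit being over the $q$-pairs. The differential is induced by the coboundary $\delta:H^q_A(U-B)\to H^{q+1}_B(U)$.

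By Poincaré duality, $H^q_A(U-B)$ is the Borel–Moore group $H_{m-q}(A,B;\mathcal O)$. If $M$ is a compact oriented PL manifold and only subpolyhedra are allowed, we obtain the PL chains [Mc, Lemma 4.1].

The *support* $|c|$ of a chain $c$ is the set of points where its germ $c_x$ is nonzero. If $c$ is represented on $(A,B)$, then $|c|\subset A$ and $|dc|\subset B$.

**Lemma 3.3.** (a) *The maps in the direct system are injective. The groups $C^q(U)$ and the stalks of $C^q$ are torsion free.*

(b) *Each $c\in C^q(U)$ has a unique representative $[c]\in H^q_{|c|}(U-|dc|)$.*

(c) *$C^q$ is a sheaf.*

(d) *If $B$ is closed of codimension $\ge q+1$, then $C^q(U)\to C^q(U-B)$ is bijective.*

*Proof.* (a) A map in the system factors as
$$H^q_A(U-B)\to H^q_A(U-B')\to H^q_{A'}(U-B').$$
The two kernels are quotients of $H^q_{A\cap B'}(U-B)$ and $H^{q-1}_{A'}(U-(A\cup B'))$. Both vanish by Lemma 3.1(a), which also gives the absence of torsion.

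(b) Let $\gamma\in H^q_A(U-B)$ represent $c$. By (a), $\delta\gamma$ is locally zero on $U-|dc|$, so it is zero there by Lemma 3.1(b). Hence $\gamma$ extends to $H^q_A(U-|dc|)$. For the same reason the extension vanishes on $U-|c|$, so it comes from $H^q_{|c|}(U-|dc|)$. Uniqueness follows from (a).

(c) By (b), a chain with empty support is zero. Given compatible chains $c_i$ on an open cover, the sets $\bigcup|c_i|$ and $\bigcup|dc_i|$ form a $q$-pair, and the classes $[c_i]$ glue by Lemma 3.1(b).

(d) The $q$-pairs in $U-B$ correspond to the $q$-pairs $(A',B')$ in $U$ with $B\subset B'$, and these are cofinal. ∎

## 4 The umkehr map and the exterior product

Let $f:N\to M$ be a continuous map of homology manifolds. Let $C_f(M)$ be the subcomplex consisting, in degree $q$, of the chains $c$ for which $(f^{-1}|c|,f^{-1}|dc|)$ is a $q$-pair. For such $c$, let $f_!c$ be the chain represented by $f^*[c]$.

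A product of homology manifolds is a homology manifold. If $(A,B)$ is a $q$-pair in $M$ and $(A',B')$ is a $q'$-pair in $M'$, then
$$(A\times A',\ B\times A'\cup A\times B')$$
is a $(q+q')$-pair. By excision its cohomology group is $H^{q+q'}_{A\times A'}((M-B)\times(M'-B'))$. So the cohomology cross product defines
$$\varepsilon:C(M)\otimes C(M')\to C(M\times M').$$
It is associative, unital and graded commutative, and it commutes with restriction to open sets.

**Lemma 4.1.** (a) *$f_!$ and $\varepsilon$ are chain maps, and $|f_!c|\subset f^{-1}|c|$.*

(b) *If $c\in C_f\cap C_{fg}$, then $f_!c\in C_g$ and $g_!f_!c=(fg)_!c$.*

(c) *$\varepsilon$ takes $C_f\otimes C_{f'}$ into $C_{f\times f'}$, and $(f\times f')_!\,\varepsilon=\varepsilon(f_!\otimes f'_!)$ there.*

*Proof.* One can compute $f_!c$ from any representing pair whose inverse image is a $q$-pair. Everything except the Leibniz rule for $\varepsilon$ therefore follows from naturality of coboundaries and cross products.

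By Lemma 3.3(d), the Leibniz rule can be checked off $B\times B'$. By Lemma 3.3(c), it can then be checked separately on $M\times(M'-B')$ and $(M-B)\times M'$. On each of these one factor is a cycle, and the rule is the usual compatibility of cross products with coboundaries [D, VII.7]. ∎

## 5 Allowable chains

We now introduce strata, so that one proof covers manifolds and pseudomanifolds.

**Assumption 5.1.** Through Section 12, $X$ is one of the following:

(i) a homology $m$-manifold, regarded as a single stratum;

(ii) an $m$-dimensional topological stratified pseudomanifold [GM2, F3], with connected strata. Strata of codimension one are permitted.

Let $M$ be the union of the $m$-dimensional strata. A *perversity* is any integer-valued function $p$ on the strata which vanishes on those in $M$. A set $A$ is *$(q,p)$-allowable* if
$$\dim(A\cap S)\le\dim S-q+p(S)\quad\text{for every stratum }S.$$
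When $p$ is understood we say *$q$-allowable*.

For $U$ open in $X$ and $c\in C(U\cap M)$, we now write $|c|$ for the closure in $U$ of the support. Put
$$C^q_p(U)=\{c\in C^q(U\cap M): |c|\text{ is $q$-allowable and }|dc|\text{ is $(q+1)$-allowable}\}.$$
This is a complex of torsion-free sheaves on $X$. In case (i) the only perversity is $0$, and $C_0=C$.

**Lemma 5.2.** (a) *If $B$ is closed in $U$ and $q$-allowable, then $C_p^{q-1}(U)\to C_p^{q-1}(U-B)$ is bijective.*

(b) *Let $e\in C_p^{q-1}(U)$, and let $O\subset U$ be open, with frontier $\operatorname{Fr}O$ in $U$. Suppose that $|e|\cap\operatorname{Fr}O$ is $q$-allowable. Then there is $e'\in C_p^{q-1}(U)$ which equals $e$ on $O$, vanishes off $\overline O$, and satisfies*
$$|de'|\subset|de|\cup(|e|\cap\operatorname{Fr}O).$$

*Proof.* For (a), extend by Lemma 3.3(d). The supports of the chain and of its boundary grow only by subsets of $B$, so they stay allowable. For (b), glue $e|_O$ to the zero chain on $U-(|e|\cap\overline O)$, and extend over $|e|\cap\operatorname{Fr}O$ by (a). ∎

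Let $\mathcal I_p$ be Deligne's complex. It is obtained from the constant sheaf $R_M$ by extending over the strata one dimension at a time, taking the derived direct image and truncating above $p(S)$ along each new stratum $S$. It lies in degrees $\ge0$, restricts to $R_M$, and has the following properties ([GM2], [BBD, 1.4.14], [Bo, V.3]; see [F3] for general perversities).

- **(D1)** Its stalks on $S$ have no cohomology above degree $p(S)$.
- **(D2)** For a singular stratum $i:S\to X$, the cohomology sheaves of $i^!\mathcal I_p$ are locally constant and vanish below degree $p(S)+2$.

The groups $H^*(X;\mathcal I_p)$ are the intersection cohomology of $X$. In case (i), $\mathcal I_0=R_X$.

**Lemma 5.3.** *If $A$ is closed in $U$ and $q$-allowable, then restriction is an isomorphism $H^q_A(U;\mathcal I_p)\to H^q_A(U\cap M)$. Thus $H^q_A(U;\mathcal I_p)$ is the group of cycles in $C^q_p(U)$ supported in $A$.*

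*Proof.* For a singular stratum $S$, the set $A\cap S$ has codimension $\ge q-p(S)$ in $S$. By (D2) and Lemma 3.1(c), $H^n_A(U\cap S;i^!\mathcal I_p)=0$ for $n\le q+1$. Filtering by skeleta gives $H^n_{A-M}(U;\mathcal I_p)=0$ for $n\le q+1$, which implies the first statement. The second follows from Lemma 3.3. ∎

## 6 Leinster partial commutative DGAs

Let $\Phi$ be the category of the sets $\bar k=\{1,\dots,k\}$, for $k\ge0$, and all maps between them.

**Definition 6.1** ([Lei], [Mc, Definition 9.3])**.** A *Leinster partial commutative DGA* consists of a functor $A$ from $\Phi$ to complexes and quasi-isomorphisms
$$\xi_{k,l}:A_{k+l}\to A_k\otimes A_l,\qquad \xi_0:A_0\to R,$$
which are natural, coassociative, symmetric and counital.

In this paper $A_k$ is always a subcomplex of $A_1^{\otimes k}$, with $A_0=R$, and the maps $\xi$ are inclusions. The structure is then determined by the products $\mu_k:A_k\to A_1$ induced by $\bar k\to\bar1$. Indeed, the map induced by $f:\bar k\to\bar l$ sorts the factors into the blocks $f^{-1}(j)$, with Koszul signs, and multiplies each block.

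Recall that torsion-free $R$-modules are flat. A submodule is *saturated* if the quotient is torsion free. For a graded submodule $P$ of a complex, let
$$P^-=\{t\in P:dt\in P\}.$$
The next lemma is a variant of [Mc, Lemma 11.3].

**Lemma 6.2.** *Let $P_1\subset T_1$ and $P_2\subset T_2$ be saturated graded submodules of torsion-free complexes. Then*
$$P_1\otimes P_2=(P_1\otimes T_2)\cap(T_1\otimes P_2),$$
*this submodule is saturated, and $(P_1\otimes P_2)^-=P_1^-\otimes P_2^-$.*

*Proof.* The first equality holds because $(T_1/P_1)\otimes P_2$ embeds in $(T_1/P_1)\otimes T_2$. It exhibits $P_1\otimes P_2$ as an intersection of saturated submodules.

Let $t\in(P_1\otimes P_2)^-$. Both $dt$ and $(1\otimes d)t$ lie in $P_1\otimes T_2$. So $t$ is killed by $d\otimes1:P_1\otimes T_2\to(T_1/P_1)\otimes T_2$, whose kernel is $P_1^-\otimes T_2$. Likewise $t\in T_1\otimes P_2^-$. The $P_i^-$ are saturated, so the first equality gives $t\in P_1^-\otimes P_2^-$. The reverse inclusion is clear. ∎

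## 7 The functor $G$ and the maps $\xi_{k,l}$

For a list $\mathbf p=(p_1,\dots,p_k)$ of perversities, let
$$T(\mathbf p)=C_{p_1}(X)\otimes\dots\otimes C_{p_k}(X).$$
Write $t_{\mathbf q}$ for the component of $t$ of multidegree $\mathbf q=(q_1,\dots,q_k)$. For $I\subset\bar k$, put $q_I=\sum_{i\in I}q_i$ and $p_I=\sum_{i\in I}p_i$. Let $\rho_{I,x}$ be the map which replaces the factors indexed by $I$ by their germs at $x$, and put
$$|t|_I=\{x\in X:\rho_{I,x}t\neq0\}.$$
This is a closed set. For a nonzero tensor $c_1\otimes\dots\otimes c_k$ it is $\bigcap_{i\in I}|c_i|$.

**Definition 7.1.** A tensor $t$ is *in general position for $I$* if $|t_{\mathbf q}|_I$ is $(q_I,p_I)$-allowable for every $\mathbf q$. Let $P(\mathbf p)$ consist of the tensors in general position for all $I$, and put
$$G(\mathbf p)=P(\mathbf p)^-,\qquad G_k=\bigoplus_{p_1,\dots,p_k}G(\mathbf p).$$

The condition is automatic if $I$ has at most one element. Thus $G_0=R$, $G_1=\bigoplus_pC_p(X)$, and $G_k$ is a subcomplex of $G_1^{\otimes k}$ stable under permutations. Since $|rt|_I=|t|_I$ for $r\ne0$, the submodule $P(\mathbf p)$ is saturated.

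**Lemma 7.2.** *Split $\mathbf p$ into two blocks $\mathbf p'$ and $\mathbf p''$. Then $G(\mathbf p')\otimes G(\mathbf p'')$ consists of the $t$ such that $t$ and $dt$ are in general position for every $I$ contained in one block. In particular, $G_{k+l}\subset G_k\otimes G_l$.*

*Proof.* Write $t_{\mathbf q}=\sum v_a\otimes w_a$, where the $v_a$ and $w_a$ have the appropriate multidegrees and the $w_a$ are linearly independent. For $I$ in the first block, flatness gives $|t_{\mathbf q}|_I=\bigcup|v_a|_I$. So the conditions for such $I$ say that $t\in P(\mathbf p')\otimes T(\mathbf p'')$. Argue likewise for the second block and apply Lemma 6.2. ∎

Let $\xi_{k,l}$ be this inclusion and let $\xi_0$ be the identity.

Next we define the products. Let $\Delta:M\to M^k$ be the diagonal. Since $\varepsilon$ commutes with restriction, $\Delta^{-1}|\varepsilon t|\subset|t|_{\bar k}$. If $t\in G(\mathbf p)$ has degree $n$, then $|t|_{\bar k}$ and $|dt|_{\bar k}$ are respectively $n$-allowable and $(n+1)$-allowable for $p_{\bar k}$. We therefore have a chain map
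$$\mu=\Delta_!\,\varepsilon:G(\mathbf p)\to C_{p_{\bar k}}(X),\qquad\text{with}\quad|\mu t|\subset|t|_{\bar k}.\tag{1}$$
For $k=0$ it takes $1$ to $1\in H^0(M)$, and for $k=1$ it is the identity.

Let $f:\bar k\to\bar l$ be any map. By Lemma 7.2, sorting the factors embeds $G(\mathbf p)$ in $\bigotimes_jG_{(j)}$, where $G_{(j)}$ is the complex belonging to the block $f^{-1}(j)$. Define $G_f$ to be this embedding followed by $\mu\otimes\dots\otimes\mu$.

**Lemma 7.3.** *$G_f$ takes values in $G_l$, and $\mu\circ G_f=\mu$.*

*Proof.* Let $t\in G(\mathbf p)$. Fix a multidegree $\mathbf n=(n_1,\dots,n_l)$ and a subset $J\subset\bar l$, and put $I=f^{-1}(J)$. Let $t'$ be the component of $t$ in $\bigotimes_jG_{(j)}^{n_j}$. Then $|t'|_I$ is $(n_J,p_I)$-allowable, so it suffices to show that $|(G_ft)_{\mathbf n}|_J\subset|t'|_I$.

Let $x\notin|t'|_I$, and let $\overline G_{(j)}$ be the image of $G_{(j)}$ in the tensor product of the stalks at $x$. By flatness, $t'$ becomes zero when $G_{(j)}$ is replaced by $\overline G_{(j)}$ for all $j\in J$. By (1), the map $s\mapsto(\mu s)_x$ factors through $\overline G_{(j)}$. This proves the inclusion. Applying it also to $dt$ gives $G_ft\in G_l$.

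For the second assertion we may assume that $f$ is order preserving, because $\varepsilon$ is graded commutative. Let $\Delta_f:M^l\to M^k$ be the product of the diagonals of the blocks. Lemma 4.1(c) gives $\varepsilon t\in C_{\Delta_f}$ and $\varepsilon G_ft=(\Delta_f)_!\varepsilon t$. Now apply Lemma 4.1(b) to $M\to M^l\to M^k$. ∎

For $g:\bar l\to\bar n$, apply the identity in Lemma 7.3 to each map $(gf)^{-1}(j)\to g^{-1}(j)$. This gives $G_gG_f=G_{gf}$, so $G$ is a functor on $\Phi$.

## 8 The main theorem

**Theorem 8.1.** *Let $X$ be a homology manifold or a topological stratified pseudomanifold. Then $G$, with the maps $\xi$, is a Leinster partial commutative DGA. It is graded by perversities, and is strictly natural for stratified homeomorphisms and restriction to open sets.*

The naturality, coassociativity, symmetry and counit conditions follow directly from the construction. So does naturality in $X$, since no choices were made. That the $\xi_{k,l}$ are quasi-isomorphisms follows by flatness from the next result.

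**Proposition 8.2.** *$G(\mathbf p)$ is full in $T(\mathbf p)$.*

To complete Theorem 1.1 we also need the following, which is proved in Section 12.

**Proposition 8.3.** *There is a natural isomorphism $H^*(C_p(X))\cong H^*(X;\mathcal I_p)$. The product induced by $\mu$ is the cup product in case (i). In case (ii) it agrees with the product induced by any pairing $\mathcal I_p\otimes^L\mathcal I_{p'}\to\mathcal I_{p+p'}$ extending multiplication on $M$, in particular by that of [GM2].*

## 9 Proof of Proposition 8.2

**Definition 9.1.** Fix a perversity $p$. A *test family* is a countable family $\mathcal Z$ of locally closed subsets of $X$, each lying in a stratum, which includes the strata themselves. Write $p(Z)$ for the value of $p$ on the stratum containing $Z$. A set is *$q$-thin* if it lies in a $\sigma$-compact set $A$ with
$$\dim(A\cap Z)\le\dim Z-q+p(Z)\quad\text{for all }Z\in\mathcal Z.$$

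A countable union of $q$-thin sets is $q$-thin, and a $q$-thin set is $q$-allowable. Write $C_x$ for the stalk of $C_p$ at $x$. The following moving lemma is proved in Section 10.

**Lemma 9.2.** *Fix a test family. Let $V$ be a finitely generated free module and let $c\in V\otimes C_p^q(X)$; here $d$ means $1\otimes d$. There are $e\in V\otimes C_p^{q-1}(X)$ and a $q$-thin set $A$ such that, for every $x\notin A$ and every saturated $W\subset V$,*
$$(dc)_x\in W\otimes C_x\quad\Longrightarrow\quad(c-de)_x\in W\otimes C_x .$$

*Proof of Proposition 8.2.* We use induction on $k$, the cases $k\le1$ being trivial. Put $G'=G(p_1,\dots,p_{k-1})$ and $p=p_k$. By induction and flatness, $G'\otimes C_p(X)$ is full in $T(\mathbf p)$, and by Lemma 7.2 it contains $G(\mathbf p)$.

So let $t\in G'\otimes C_p(X)$ have degree $n$, with $dt\in G(\mathbf p)$. It suffices to move $t$ into $P(\mathbf p)$ by adding a boundary of $G'\otimes C_p(X)$. The only conditions which are not automatic are those for $I=J\cup\{k\}$, with $J\subset\overline{k-1}$ nonempty.

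Write $t=\sum_qt^q$ with $t^q\in(G')^{n-q}\otimes C^q_p(X)$. We correct these terms in descending order of $q$. Suppose that $t^{q'}\in P(\mathbf p)$ for all $q'>q$. Let $d_i$ be the signed differential in the $i$-th factor. For a multidegree $\mathbf a=(a_1,\dots,a_{k-1})$ with sum $n-q$,
$$d_kt_{\mathbf a,q}=(dt)_{\mathbf a,q+1}-\sum_{i<k}d_i\,t_{\mathbf a-\mathbf 1_i,\,q+1},$$
where $\mathbf 1_i$ is the $i$-th unit vector. Applying $d_i$ does not enlarge $|\cdot|_I$. Since $dt$ and $t^{q+1}$ are in general position, the set
$$B_{\mathbf a,J}=|d_kt_{\mathbf a,q}|_I$$
is $(a_J+q,p_I)$-allowable.

Choose a finitely generated $V\subset(G')^{n-q}$ with $t^q\in V\otimes C^q_p(X)$. Let $Z_{\mathbf a,J}$ be the union of the sets $|v_{\mathbf a}|_J$ for $v$ in a basis of $V$. It is $(a_J,p_J)$-allowable. As test family take the strata and their intersections with all the $Z_{\mathbf a,J}$. Apply Lemma 9.2 to $t^q$, and put $c'=t^q-(1\otimes d)e$. We claim that
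$$|c'_{\mathbf a,q}|_I\subset B_{\mathbf a,J}\cup(A\cap Z_{\mathbf a,J}).\tag{2}$$

Fix $x$, and let $W\subset V$ be the kernel of $v\mapsto\rho_{J,x}v_{\mathbf a}$, which is saturated. For $s\in V\otimes C^r_p(X)$, flatness of $C_x$ shows that
$$x\notin|s_{\mathbf a,r}|_I\iff s_x\in W\otimes C_x.$$
If $x\notin Z_{\mathbf a,J}$, then $W=V$, so $c'_x\in W\otimes C_x$. If $x\notin A\cup B_{\mathbf a,J}$, Lemma 9.2 gives the same conclusion. This proves (2).

By the choice of test family, $A\cap Z_{\mathbf a,J}$ is $(a_J+q,p_I)$-allowable. Hence $c'\in P(\mathbf p)$. Subtracting the total boundary of $(-1)^{n-q}e$ from $t$ replaces $t^q$ by $c'$ and otherwise changes only $t^{q-1}$. After the step $q=0$ we have $t\in P(\mathbf p)$. ∎

## 10 Proof of Lemma 9.2

We need two facts, which are proved in Sections 12 and 11 respectively.

**Proposition 10.1.** *Fix a test family. For every open $U\subset X$ and every cycle $c\in C^q_p(U)$, there is $e\in C_p^{q-1}(U)$ such that $|c-de|$ is $q$-thin and $|e|-|c|$ is $(q-1)$-thin.*

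**Lemma 10.2.** *Let $\{Z_a\}$ be a countable family of locally closed subsets of a space. Let $K$ be a closed set contained in an open set $O'$. There is an open $O$ with $K\subset O\subset\overline O\subset O'$ and $\dim(Z_a\cap\operatorname{Fr}O)\le\dim Z_a-1$ for all $a$.*

Let $c$ be as in Lemma 9.2. For $x\in X$, let $N_x\subset V^*$ consist of the linear forms $\lambda$ with $(\lambda\otimes1)(dc)_x=0$. Let $W_x\subset V$ be its annihilator. This is the smallest saturated submodule with $(dc)_x\in W_x\otimes C_x$. Since $N_x$ is finitely generated, $W_{x'}\subset W_x$ for all $x'$ near $x$. Hence the sets
$$U_W=\{x:W_x\subset W\},\qquad U_r=\{x:\operatorname{rank}W_x\le r\}$$
are open, for $W$ saturated and $r\ge-1$. They do not change when a boundary is added to $c$.

We show by induction on $r$ that, after adding a boundary to $c$,
$$c_x\in W_x\otimes C_x\quad\text{for all $x\in U_r$ outside a $q$-thin set.}\tag{$3_r$}$$
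This is vacuous for $r=-1$, and for $r=\operatorname{rank}V$ it is the lemma. Assume $(3_{r-1})$, with exceptional set $A$.

For $W$ of rank $r$, let
$$Y_W=\{x:W_x=W\}=U_W-U_{r-1}.$$
The nonempty $Y_W$ partition the closed subset $U_r-U_{r-1}$ of $U_r$ into relatively open pieces. They therefore form a countable discrete family of closed subsets of $U_r$. Since $U_r$ is metrizable, there is a discrete family of open sets $O'_W$ in $U_r$ with $Y_W\subset O'_W\subset U_W$.

Fix one such $W$ and choose a splitting $V=W\oplus W'$. Let $b_W$ be the $W'$-component of $c|_{U_W}$. It is a cycle, and $|b_W|\subset A\cup Y_W$ by $(3_{r-1})$. Apply Proposition 10.1 to its coordinates in a basis of $W'$. We obtain $e_W\in W'\otimes C_p^{q-1}(U_W)$ such that

- $|b_W-de_W|$ is $q$-thin;
- $|de_W|-Y_W$ is $q$-thin;
- $|e_W|-Y_W$ is $(q-1)$-thin.

Apply Lemma 10.2 in $U_r$ to $Y_W\subset O'_W$ and the sets $(|e_W|-Y_W)\cap Z$, for $Z\in\mathcal Z$. The frontier of the resulting set $O_W$ misses $Y_W$, so $|e_W|\cap\operatorname{Fr}O_W$ is $q$-thin. Lemma 5.2(b) gives a chain $e'_W$, equal to $e_W$ on $O_W$ and zero off $\overline{O_W}$, such that $|de'_W|-Y_W$ is $q$-thin. Extend it by zero to $U_r$.

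The locally finite sum $e=\sum_We'_W$ is a section of $V\otimes C^{q-1}_p$ over $U_r$. The closed set $X-U_r$ lies in $|dc|$, so $e$ extends to $X$ by Lemma 5.2(a). Now let $x\in U_r$ lie outside the $q$-thin set
$$A\cup\bigcup_W|b_W-de_W|\cup\bigcup_W\bigl(|de'_W|-Y_W\bigr).$$
If $x\in U_{r-1}$, then $(c-de)_x=c_x\in W_x\otimes C_x$. If $x\in Y_W$, the $W'$-component of $(c-de)_x$ is $(b_W-de_W)_x=0$. So $c-de$ satisfies $(3_r)$. ∎

## 11 Background for the proof of Proposition 10.1

This section uses no manifold hypothesis.

*Proof of Lemma 10.2.* Let $Z$ be $\sigma$-compact of dimension $n\ge0$. We claim that it has a $\sigma$-compact subset $N$ with $\dim N\le0$ and $\dim(Z-N)\le n-1$. For $n=0$ take $N=Z$. Otherwise choose a countable base of $Z$ whose frontiers have dimension $\le n-1$, and let $Z'$ be the union of these frontiers. Then $Z'$ is $\sigma$-compact, $\dim Z'\le n-1$ and $\dim(Z-Z')\le0$. The claim for $Z$ follows from the claim for $Z'$ and the addition theorem.

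Choose such a set $N_a$ in each nonempty $Z_a$. By the sum theorem, $\bigcup N_a$ has dimension $\le0$. By the separation theorem, $O$ can be chosen with frontier disjoint from this union. ∎

**Lemma 11.1.** *Let $F$ be a complex of sheaves in degrees $\ge0$ on a space $Y$. Let $\{Z_a\}$ be a countable family of locally closed subsets, and suppose that the stalks of $F$ on $Z_a$ have no cohomology above degree $p_a$. Then every $\alpha\in H^q(Y;F)$ vanishes on the complement of a closed set $A$ with*
$$\dim(A\cap Z_a)\le\dim Z_a-q+p_a\quad\text{for all }a.$$

*Proof.* We use induction on $q$. For $q<0$ take $A=\emptyset$.

The points $x$ where $\alpha$ has nonzero image in $H^q(F_x)$ form a closed set $A_0$. It meets $Z_a$ only if $q\le p_a$, so it satisfies the required inequalities. Replacing $Y$ by $Y-A_0$, we may assume that $\alpha$ is locally zero.

Take a countable locally finite open cover on whose members $\alpha$ vanishes, and shrink it to a closed cover. Lemma 10.2 then gives a locally finite open cover $O_1,O_2,\dots$ such that $\alpha$ vanishes on each $\overline{O_i}$ and the closed set $Y'=\bigcup\operatorname{Fr}O_i$ satisfies
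$$\dim(Y'\cap Z_a)\le\dim Z_a-1\quad\text{for all }a.$$
The sets $K_i=\overline{O_i}-\bigcup_{j<i}O_j$ form a locally finite closed cover, and they overlap only within $Y'$. The map $\pi:\coprod K_i\to Y$ is proper with finite fibers, so $\pi_*$ is exact. Form the exact sequence
$$0\to F\to\pi_*\pi^*F\to F'\to0.$$
The complex $F'$ vanishes off $Y'$, and each stalk $F'_x$ is a finite sum of copies of $F_x$.

The image of $\alpha$ in $H^q(Y;\pi_*\pi^*F)=\prod H^q(K_i;F)$ is zero. Hence $\alpha$ is the coboundary of a class $\beta\in H^{q-1}(Y';F')$. By induction, $\beta$ vanishes off a closed set $A\subset Y'$ with
$$\dim(A\cap Z_a)\le\dim(Y'\cap Z_a)-(q-1)+p_a\le\dim Z_a-q+p_a.$$
By naturality, $\alpha$ vanishes on $Y-A$. ∎

## 12 Proofs of Propositions 10.1 and 8.3

By Lemma 5.3, a cycle $c\in C^q_p(U)$ is an element of $H^q_{|c|}(U;\mathcal I_p)$. Let $\kappa(c)$ be its image in $H^q(U;\mathcal I_p)$. Fix a test family.

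**Lemma 12.1.** (a) *Every class in $H^q(U;\mathcal I_p)$ is $\kappa(c)$ for a cycle $c$ with $q$-thin support.*

(b) *$\kappa$ vanishes on boundaries.*

(c) *If $\kappa(c)=0$, then $c=de$ for some $e$ such that $|e|-|c|$ is $(q-1)$-thin.*

*Proof.* By (D1) and Lemma 11.1, every class lifts to $H^q_A(U;\mathcal I_p)$ for a $q$-thin set $A$ closed in $U$. This gives (a).

Let $e\in C_p^{q-1}(U)$, and let $A\supset|de|$ be closed and $q$-allowable. Then $e|_{U-A}$ is a cycle, and
$$de=\delta\,\kappa(e|_{U-A})\quad\text{in }H^q_A(U;\mathcal I_p).\tag{4}$$
Indeed, by Lemma 5.3 this can be checked on $U\cap M$, where it is the definition of $d$. Part (b) follows from (4).

For (c), put $A=|c|$. Then $c=\delta\beta$ for some $\beta\in H^{q-1}(U-A;\mathcal I_p)$. By (a), $\beta=\kappa(e)$ for a cycle $e$ on $U-A$ with $(q-1)$-thin support. Extend $e$ to $U$ by Lemma 5.2(a). Then $de=c$ by (4). ∎

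*Proof of Proposition 10.1.* By (a), choose a cycle $c'$ with $q$-thin support and $\kappa(c')=\kappa(c)$. Apply (c) to $c-c'$. ∎

This completes the proof of Theorem 8.1.

*Proof of Proposition 8.3.* By Lemma 12.1, $\kappa$ induces the required isomorphism. Given two classes, represent the first by a cycle $c$. Represent the second by a cycle $c'$ whose support is thin for a test family containing the sets $|c|\cap S$. Then $c\otimes c'\in G_2$, and $\mu(c\otimes c')$ is represented by the cup product $[c]\smile[c']$ on $M$, with support in $|c|\cap|c'|$. By Lemma 5.3, a sheaf pairing which extends multiplication on $M$ gives the same class with this support. ∎

## 13 PL chains

For the rest of the paper $X\subset\mathbb R^N$ is a compact polyhedron of dimension at most $m$. Let $D^q=D^q(X)$ be the group of PL chains of dimension $m-q$, and let $\mathcal D$ be the complex of sheaves of their germs.

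We use the standard fact that $\mathcal D[m]$ is the dualizing complex of $X$, with the augmentation as trace ([GM2], [Bo, V.7]). In particular:

- $H^j(\mathcal D_x)=H_{m-j}(X,X-x)$, and these groups are locally constant along open simplices;
- $R\mathcal Hom(\mathcal D,\mathcal D)\cong R_X$;
- $H^q_A(X-B;\mathcal D)=H_{m-q}(A,B)$ for subpolyhedra $B\subset A$.

For a $q$-pair, the last group consists of the $c\in D^q$ with $|c|\subset A$ and $|dc|\subset B$ [Mc, Lemma 4.1].

Put $T_k=D^{\otimes k}$ and define $|t|_I$ as in Section 7. Let $P_k$ consist of the $t$ with $\dim|t_{\mathbf q}|_I\le m-q_I$ for all $\mathbf q$ and $I$, and put $G_k^{\mathrm{PL}}=P_k^-$. Expand $t$ in terms $\sigma_1\otimes\dots\otimes\sigma_k$ from one triangulation. The condition then says that each term which occurs satisfies
$$\dim\bigcap_{i\in I}\sigma_i\le m-\sum_{i\in I}(m-\dim\sigma_i)\quad\text{for all }I.\tag{5}$$
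This is McClure's condition [Mc, Definition 10.1]. The generalized diagonal which identifies only the coordinates in $I$ gives (5). Conversely, summing (5) over the blocks of a partition gives his condition for any generalized diagonal.

The proof of Lemma 7.2 applies to $G^{\mathrm{PL}}$. In Theorem 1.2 the maps $\xi$ are understood to be the resulting inclusions, and *local* means that $|\mu_kt|\subset|t|_{\bar k}$ for all $k$ and $t$.

Let $\mathcal T_k=\mathcal D\boxtimes\dots\boxtimes\mathcal D$, a complex of sheaves on $X^k$. Let $\mathcal G_k$ be the subcomplex of germs of elements of $G_k^{\mathrm{PL}}$. For $y\in X^k$, let $P_y$ be the image of $P_k$ in the stalk $(\mathcal T_k)_y$.

**Lemma 13.1.** (a) *$(\mathcal G_k)_y=P_y^-$.*

(b) *$\mathcal G_k$ and $\mathcal T_k$ are complexes of soft sheaves, with global sections $G_k^{\mathrm{PL}}$ and $T_k$.*

(c) *$G_k^{\mathrm{PL}}$ is locally full if and only if $\mathcal G_k\to\mathcal T_k$ is a quasi-isomorphism on stalks.*

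*Proof.* For a rectangular box $Q\subset\mathbb R^N$, define $c\cap Q$ by intersecting each simplex of $c$ with $Q$ and discarding pieces of smaller dimension. For $\Pi=Q_1\times\dots\times Q_k$, define $t\cap\Pi$ factorwise. This operation is local and preserves $P_k$.

Call $\Pi$ *generic* if the hyperplanes bounding the $Q_i$ miss the vertices of a triangulation carrying the tensors under discussion. The chain $d(\sigma\cap Q_i)-(d\sigma)\cap Q_i$ is supported in the intersection of $\sigma$ with these hyperplanes. For generic $\Pi$, the hyperplanes meet each simplex $\bigcap_{j\in I}\sigma_j$ in a set of smaller dimension. So (5) gives
$$d(t\cap\Pi)-(dt)\cap\Pi\in P_k\qquad\text{for $t\in P_k$ and generic $\Pi$.}\tag{6}$$

(a) One inclusion is clear. For the other, let $t,t'\in P_k$ with $dt=t'$ near $y$. Choose a generic box $\Pi$ with $y$ in its interior, so small that $(dt)\cap\Pi=t'\cap\Pi$. By (6), $t\cap\Pi$ lies in $G_k^{\mathrm{PL}}$, and it has the same germ at $y$ as $t$.

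(b) A section of $\mathcal G_k$ over a closed set $K$ is given, on the members of a finite open cover of $K$, by elements $t_a\in G_k^{\mathrm{PL}}$. Choose a grid of generic boxes so fine that each nonempty $\Pi\cap K$ lies in a member $a(\Pi)$ of the cover. Sum $t_{a(\Pi)}\cap\Pi$ over the boxes meeting $K$. By (6) the sum lies in $G_k^{\mathrm{PL}}$, and it restricts to the given section. Since a tensor whose germs all vanish is zero, this proves both statements for $\mathcal G_k$. The same argument applies to $\mathcal T_k$.

(c) A quasi-isomorphism of bounded complexes of soft sheaves induces one on sections with compact support in any open set. Conversely, the stalk of a soft sheaf at $y$ is the quotient of its global sections by those supported in $X^k-y$. ∎

## 14 Proof of Theorem 1.3

We prove the theorem for all $X$ of dimension at most $m$.

*Sufficiency.* We use induction on $m$, starting with $m=-1$, when $X$ is empty. Note that the hypothesis for $k$ implies the hypothesis for smaller values of $k$. By Lemma 13.1 we must show that $P_y^-$ is full in $(\mathcal T_k)_y$ for each $y$.

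First let $y=(x,\dots,x)$. Triangulate $X$ with $x$ as a vertex, and let $L$ be its link. The local homology of $X$ along an open ray from $x$ is that of $L$ at the corresponding point, shifted by one. Thus $L$ satisfies the hypothesis with $m-1$ in place of $m$. By induction, $G_j^{\mathrm{PL}}(L)$ is full for all $j\le k$.

The germ at $x$ of a PL chain of positive dimension is the germ of the cone on a unique PL chain of $L$. So $E=\mathcal D_x$ is the complex $D(L)$ augmented by a copy of $R$ in degree $m$, generated by the point $x$. As a graded module, and suppressing shifts,
$$E^{\otimes k}=\bigoplus_{J\subset\bar k}T_{|J|}(L),$$
where the factors outside $J$ are equal to $x$. Put $\widetilde P=\bigoplus_JP_{|J|}(L)$. The part of the differential which comes from the augmentation preserves $\widetilde P$, so
$$\widetilde P^-=\bigoplus_JG^{\mathrm{PL}}_{|J|}(L).$$
Filtering by $|J|$ shows that $\widetilde P^-$ is full in $E^{\otimes k}$.

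An intersection of cones is the cone on the intersection, and it always contains $x$. Therefore a product of cones satisfies (5) exactly when its nonempty bases satisfy (5) in $L$ and its total degree is at most $m$. So $P_y$ is the part of $\widetilde P$ in degrees $\le m$. In particular $P_y$ is saturated, and
$$P_y^-=\tau_{\le m}\widetilde P^-,$$
where $\tau_{\le m}$ is the truncation which preserves cohomology through degree $m$. If $H^j(E)\ne0$, then $x\in X_j$, so $kj\le m$ by hypothesis. Hence $E^{\otimes k}$ has no cohomology above degree $m$, and $P_y^-$ is full.

For general $y$, group together the coordinates which are equal. Small simplices at different points are disjoint, so $P_y$ is the tensor product of the corresponding modules for the groups. By Lemma 6.2 the same is true of $P_y^-$. It is therefore full, by the case just treated.

*Necessity.* Let $x\in X_j$ lie in an open simplex $\sigma$, and put $y=(x,\dots,x)$. Let $\ell\ge j$ be the largest degree in which $\mathcal D_x$ has cohomology. Since $H^\ell(\mathcal D_x)$ is finitely generated,
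$$H^{k\ell}((\mathcal T_k)_y)=H^\ell(\mathcal D_x)^{\otimes k}\ne0.$$
By Lemma 13.1(c), there is $t\in G_k^{\mathrm{PL}}$ of degree $k\ell$ whose germ at $y$ is a cycle with nonzero class. The cohomology sheaves of $\mathcal T_k$ are locally constant along the diagonal of $\sigma$. Hence $|t|_{\bar k}$ contains a neighborhood of $x$ in $\sigma$, and
$$\dim\sigma\le\dim|t|_{\bar k}\le m-k\ell\le m-kj.$$
As $X_j$ is a finite union of open simplices, this proves the theorem. ∎

## 15 Proof of Theorem 1.2

*Existence.* Let $X$ be a homology $m$-manifold with fundamental cycle $u\in D^0$. Then $u:R_X\to\mathcal D$ is a quasi-isomorphism. A chain $c\in D^q$ thus defines a class in
$$H^q_{|c|}(X-|dc|;\mathcal D)\cong H^q_{|c|}(X-|dc|),$$
and this gives a chain map $\iota:D\to C(X)$. It is a quasi-isomorphism, since $\kappa\iota$ induces Poincaré duality. Its image consists of the chains represented on pairs of subpolyhedra.

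By Lemma 3.3(a), $\iota c$ has nonzero germ at the interior points of the simplices occurring in $c$. So $\iota$ preserves supports and is injective on stalks. By flatness, $\iota^{\otimes k}$ preserves the sets $|t|_I$. Regarding $\iota$ as an inclusion, we have
$$G_k^{\mathrm{PL}}=G_k\cap D^{\otimes k}.$$
For $t\in G_k^{\mathrm{PL}}$, the chain $\mu t$ is represented on the polyhedral pair $(|t|_{\bar k},|dt|_{\bar k})$ by (1), so it is a PL chain. By the PL case of Lemma 7.2, $G^{\mathrm{PL}}$ is therefore a subfunctor of $G$. Its products are local, and its domains are full by Theorem 1.3. Together with Proposition 8.2, this also shows that each $G_k^{\mathrm{PL}}\to G_k$ is a quasi-isomorphism.

*Necessity.* Suppose given a local structure, and put $u=\mu_0(1)$. The axioms imply that $G_2^{\mathrm{PL}}$ is full and that $\mu_2(u\otimes c)=c$ for all $c\in D$.

Let $K\subset T_2$ consist of the tensors supported off the diagonal. Then $K\subset G_2^{\mathrm{PL}}$, and $\mu_2(K)=0$ by locality. By Lemma 13.1(b), $T_2/K$ is the complex of global sections of the soft complex $\Delta^*\mathcal T_2=\mathcal D\otimes\mathcal D$. Using $\mu_2$ and the augmentation, we obtain a morphism in the derived category
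$$R\Gamma(X;\mathcal D\otimes\mathcal D)\simeq G_2^{\mathrm{PL}}/K\to D\to R[-m].$$
By Verdier duality it corresponds to a morphism $\nu:\mathcal D\otimes\mathcal D\to\mathcal D$. The composite $\nu\circ(u\otimes1)$ corresponds to the augmentation, so it is the identity. Hence the adjoint
$$r:\mathcal D\to R\mathcal Hom(\mathcal D,\mathcal D)\cong R_X$$
satisfies $ru=1$.

Every endomorphism of $\mathcal D$ in the derived category is multiplication by a locally constant function. If $ur$ is multiplication by $\phi$, then $1=r(ur)u=\phi$. Thus $u:R_X\to\mathcal D$ is a quasi-isomorphism. This says that $X$ is a homology $m$-manifold with fundamental cycle $u$.

*Uniqueness.* Let $\mu$ and $\mu'$ be local structures with the same unit $u$. By locality, $\mu_k-\mu'_k$ induces a map of complexes of sheaves $\theta:\Delta^*\mathcal G_k\to\mathcal D$. By Theorem 1.3 and Lemma 13.1(c), the map $u^{\otimes k}:R_X\to\Delta^*\mathcal G_k$ is a quasi-isomorphism. Both products take $u^{\otimes k}$ to $u$, so $\theta$ is zero in the derived category.

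Let $t\in G_k^{\mathrm{PL}}$ have degree $n$, and put $A=|t|_{\bar k}$ and $B=|dt|_{\bar k}$. Then $t$ defines a class in $H^n_A(X-B;\Delta^*\mathcal G_k)$. Its image under $\theta$ is the class of $\mu_kt-\mu_k't$ in $H_{m-n}(A,B)$, which is therefore zero. Since $(A,B)$ is an $n$-pair, it follows that $\mu_kt=\mu'_kt$.

Finally, McClure's structure on a PL manifold, with the signs of the erratum to [Mc], is local by [Mc, Remark 6.2] and has the fundamental cycle as its unit. By uniqueness it is the structure constructed above. ∎
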